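\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\BCL}[1]{\mathbf{r}\text{-}\mathbf{BCL}(#1)_\om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BC}{\mathfrak{B}}
\newcommand{\inc}{\mathsf{inc}\,}
\newcommand{\dec}{\mathsf{dec}\,}
\newcommand{\zero}{\mathsf{zero}\,}
\newcommand{\skp}{\mathsf{skip}}
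\newcommand{\while}[1]{\mathsf{while}\ #1\ \mathsf{do}\ }
\newcommand{\rep}{\mathsf{repeat}}
\newcommand{\Blk}{\mathsf{Block}}
\newcommand{\Show}{\mathsf{Show}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Div}{\mathsf{Div}}

\title{Wadge Degrees and Borel Ranks of $\om$-Languages of Petri Nets\\ with One or Two Unbounded Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two blind counters are necessary and sufficient for non-deterministic B\"uchi automata to reach all the Wadge degrees of $\om$-languages of Turing machines. Every effective analytic set is Wadge equivalent to the $\om$-language of a real time automaton with two blind counters, whereas some $\Delta^1_1$ set of Borel rank $\om$ is equivalent to no $\om$-language of an automaton with one blind counter. The best previous upper bound, due to Finkel, was four counters. We also prove that one blind counter already yields all the Borel ranks of effective analytic sets. In particular it yields $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete sets for every non-null recursive ordinal $\alpha$ and, consistently with ZFC, sets which are neither Borel nor $\bS^1_1$-complete. This answers two questions raised in \cite{Fin17}.
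\end{abstract}

\section{Introduction}

The theory of machines reading infinite words began with B\"uchi's work on finite automata. It now covers pushdown automata, counter automata, Petri nets and Turing machines, see \cite{EH93,Sta97}. These models can be compared by locating their $\om$-languages in the Borel hierarchy, or in the much finer Wadge hierarchy \cite{Wad83}. At one end, regular $\om$-languages are $\bD^0_3$-sets, and their Wadge degrees were described by Wagner \cite{Wag79}. At the other end, non-deterministic Turing machines accept all the effective analytic sets. Finkel showed that a single counter with a zero-test gives the same Wadge hierarchy as Turing machines \cite{Fin06}.

Petri nets, whose infinite behaviour was first considered by Valk \cite{Val83}, have no zero-test. A net with $k$ unbounded places can be viewed as an automaton with $k$ (partially) blind counters. The Wadge hierarchy of deterministic nets lies within $\bD^0_3$ and was determined in \cite{DFR13}. For non-deterministic nets, Finkel proved that \emph{four} blind counters give the Wadge hierarchy of the effective analytic sets \cite{Fin17,Fin20}; to our knowledge this bound has not been lowered. With one blind counter, Finkel and Skrzypczak obtained a $\bS^0_3$-complete set \cite{FS14} and Skrzypczak a $\bS^1_1$-complete set \cite{Skr18}. These results are gathered in \cite{FS21}, where it is also shown that the topological complexity of such an $\om$-language is undecidable. The last section of \cite{Fin17} asks what happens with fewer than four counters. It asks in particular whether one blind counter can give a Borel set of rank greater than $3$, or a set which is neither Borel nor $\bS^1_1$-complete.

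We show here that the optimal number of counters is two for the Wadge hierarchy and one for the Borel hierarchy.
\begin{itemize}
\item Every effective analytic set is Wadge equivalent to the $\om$-language of a real time B\"uchi automaton with two blind counters (Theorem \ref{two}).
\item This is false for one blind counter (Theorem \ref{notone}).
\item One blind counter gives all the Borel ranks of effective analytic sets, and both of the above questions have a positive answer, the second one consistently with ZFC (Theorem \ref{one} and its corollaries).
\end{itemize}

Several ingredients come from earlier work. Adding an open set of incorrect codes to a coded language is the scheme of \cite{Fin06,Fin17}. From \cite{Skr18} we take the division of the input into phases and blocks, the use of two counters with a prescribed sum, and the use of one counter to store a position in a linear order. Blind counters were used to check computations with incrementing errors in \cite{HT14}, see also \cite{BGHH17}. Exposing such errors by computing a fast growing function and then its inverse is a known device for lossy machines \cite{Sch10}. The main new difficulty is that, with one counter, we cannot reject all the erroneous computations, so that we have to control the $\om$-language on them too. This is done in Lemma \ref{greedy}.

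Sections 2 and 3 recall what we need about automata and topology. Section 4 treats two counters, Section 5 gives the lower bound, and Section 6 treats the Borel ranks for one counter. Section 7 contains some final remarks.

\section{Counter Automata}

For a finite alphabet $\Si$, we write $\Si^\star$ and $\Si^\om$ for the sets of finite and infinite words, and $\lambda$ for the empty word. The $n$th letter of $x$ is $x(n)$, and $x[n]=x(1)\cdots x(n)$. The complement of $L\subseteq\Si^\om$ is $L^-$. The \emph{residuals} of $L$ are the sets $u^{-1}L=\{z\mid uz\in L\}$, for $u\in\Si^\star$.

\begin{Def}
A \emph{real time $k$-blind-counter B\"uchi automaton} is a tuple $\cA=(K,\Si,\Delta,q_0,F)$, where $K$ is a finite set of states, $q_0\in K$, $F\subseteq K$ and $\Delta\subseteq K\times\Si\times\{-1,0,1\}^k\times K$. A transition $(q,a,d,q')$ reads $a$ and leads from the configuration $(q,c)\in K\times\N^k$ to $(q',c+d)$, provided that $c+d\in\N^k$. The $\om$-language $L(\cA)$ consists of the words having a run from $(q_0,0)$ which visits $F$ infinitely often. The class of these $\om$-languages is denoted $\BCL{k}$.
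\end{Def}

In \cite{Fin17} a transition may also require a counter to be positive. This gives the same classes, since one unit of each counter can be kept in the finite control. Each class $\BCL{k}$ contains the regular $\om$-languages and is effectively closed under finite union.

\section{Hierarchies in a Cantor Space}

\subsection{Borel hierarchy and analytic sets}

We give $\Si^\om$ the Cantor topology, and refer to \cite{Kec95,Mos80} for the Borel classes $\bS^0_\alpha,\bP^0_\alpha$, the class $\bS^1_1$ of analytic sets, and the effective classes $\Si^1_1,\Delta^1_1$. The \emph{rank} of a Borel set is the least $\alpha$ such that it belongs to $\bS^0_\alpha\cup\bP^0_\alpha$. Hardness and completeness refer to continuous reductions.

A set $L\subseteq\Si^\om$ is \emph{effective analytic}, i.e.\ in $\Si^1_1$, iff there is a recursive set $T$ of pairs $(u,\sigma)\in\Si^\star\times\N^\star$ with $|u|=|\sigma|$, closed under taking prefixes, such that
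\[
x\in L\iff \text{the tree } T_x=\{\sigma\mid (x[|\sigma|],\sigma)\in T\}\text{ has an infinite branch.}
\]
These are the $\om$-languages of B\"uchi Turing machines \cite{Sta97}, so $\BCL{k}\subseteq\Si^1_1$. Such a set $T$ can be computed from a machine accepting $L$. In the \emph{Kleene--Brouwer order} on $\N^\star$, $\sigma$ is below $\tau$ if it properly extends $\tau$ or is smaller at the first place where they differ. A tree has an infinite branch iff this order is not a well-order on it.

We use the following known results.
\begin{enumerate}
\item[(F1)] An analytic set which is not in $\bS^0_2$ is $\bP^0_2$-hard (Hurewicz, see \cite[21.18]{Kec95}).
\item[(F2)] An analytic set to which all analytic sets reduce by Borel functions is $\bS^1_1$-complete \cite{Kec97}.
\item[(F3)] For every non-null recursive ordinal $\alpha$ there are $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete sets in $\Delta^1_1$ \cite{Mos80}. The supremum of the ranks of the Borel sets in $\Si^1_1$ is the ordinal $\gamma^1_2>\om_1^{\rm CK}$ \cite{KMS89}.
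\item[(F4)] It is consistent with ZFC that some effective analytic set is neither Borel nor $\bS^1_1$-complete (\cite{Har78}, see \cite{Fin17}).
\end{enumerate}

\subsection{Wadge hierarchy}

For $L\subseteq\Si^\om$ and $L'\subseteq\Ga^\om$, we write $L\le_W L'$ if $L=f^{-1}(L')$ for some continuous $f:\Si^\om\to\Ga^\om$. The classes of the associated equivalence $\equiv_W$ are the \emph{Wadge degrees}. Wadge's Lemma states that Borel sets always satisfy $L\le_W L'$ or $L'\le_W L^-$.

Let $\BC$ be the class of finite Boolean combinations of open sets. Every set in $\BC$ is Wadge equivalent to a regular $\om$-language \cite{Wag79,Sel98}. For the other sets we use the next lemma, which replaces the computations with Wadge sums in \cite{Fin17}.

\begin{Lem}\label{absorb}
Let $L\subseteq\Si^\om$ be analytic and not in $\BC$. Let $h:\Si^\om\to\Ga^\om$ be continuous and injective, and let $\cO\subseteq\Ga^\om$ be open and disjoint from $h(\Si^\om)$. Then $h(L)\cup\cO\equiv_W L$.
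\end{Lem}

\begin{proof}
We first note that every $D\in\BC$ reduces to every analytic set $A\notin\BC$. If $A$ is Borel this follows from Wadge's Lemma, since $A\le_W D^-$ is impossible. Otherwise it follows from (F1).

Put $L'=h(L)\cup\cO$. The map $h$ reduces $L$ to $L'$, and it is a homeomorphism onto a closed set. For the converse reduction, let $C$ be the closed set of those $x$ such that $x[n]^{-1}L\notin\BC$ for all $n$. It is non-empty, since a set whose residuals by all letters are in $\BC$ is itself in $\BC$. On the closed set $h(C)$, put $f=h^{-1}$.

The complement of $h(C)$ is the disjoint union of the cylinders $y\Ga^\om$, where $y$ ranges over the words which are minimal for the prefix order with $y\Ga^\om\cap h(C)=\emptyset$. Fix such a $y$. The compact set $h^{-1}(y\Ga^\om)$ is covered by finitely many cylinders $u\Si^\om$ with $u^{-1}L\in\BC$. Hence $L'\cap y\Ga^\om\in\BC$. By minimality there is $x_y\in C$ such that $h(x_y)$ begins with the first $|y|-1$ letters of $y$. The residual of $L$ by $x_y[|y|]$ is analytic and not in $\BC$. We can therefore define $f$ continuously on $y\Ga^\om$, with values beginning with $x_y[|y|]$, so that $w\in L'\Leftrightarrow f(w)\in L$.

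It remains to check continuity at a point $w\in h(C)$. If $w'\in y\Ga^\om$ agrees with $w$ on $l$ letters, then $|y|>l$. So $h(x_y)$ agrees with $w$ on $l$ letters, and $f(w')$ agrees with $x_y$ on $l$ letters. The continuity of $h^{-1}$ concludes the proof.
\end{proof}

\section{Wadge Degrees with Two Blind Counters}\label{sectwo}

\begin{The}\label{two}
For every effective analytic set $L$ there is $L'\in\BCL{2}$ such that $L'\equiv_W L$. Hence $\BCL{2}$ and $\Si^1_1$ have the same Wadge degrees.
\end{The}

We fix $L\subseteq\Si^\om$, with $\Si=\{1,\dots,k\}$ and $k\ge2$, and a recursive set $T$ defining $L$. We begin with a coding which will be used again in Section \ref{secone}.

\subsection{Walks in a linear order}

Let $\sigma_1,\sigma_2,\dots$ be a recursive enumeration of $\N^\star$ without repetition, with $|\sigma_n|\le n$. For $x\in\Si^\om$ we define a linear order $<_x$ on $\Omega=\{1,2,\dots\}\cup\{\infty_0,\infty_1,\dots\}$. First come the integers $n$ with $\sigma_n\in T_x$, in the Kleene--Brouwer order of the $\sigma_n$. Then come the other integers in their usual order, and finally $\infty_0<_x\infty_1<_x\cdots$. For $v\in\Omega$ put
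\[
L^v=\{x\mid\ <_x\text{ has an infinite descending sequence below }v\}.
\]
Then $L^v\subseteq L=L^{\infty_0}$.

On $\Omega_n=\{1,\dots,n\}\cup\{\infty_0,\infty_1,\dots\}$ the order has type $\om$ and is computable from $x[n]$. Let $r_n:\Omega_n\to\N$ be the order isomorphism, so that $r_n(\infty_0)=n$. For $n\ge1$ put $p(x[n])=r_n(n)$. The function $p$ is recursive, $p(x[n])<n$, and on $\Omega_{n-1}$ we have
\[
r_n=\varphi_{p(x[n])}\circ r_{n-1},\qquad\text{where}\quad
\varphi_p(j)=\begin{cases}j&\text{if }j<p,\\ j+1&\text{if }j\ge p.\end{cases}
\]

A \emph{schedule for $x$ from $n$} is a sequence of maps $(\psi_t)_{t\ge t_0}$ obtained from $\varphi_{p(x[n+1])},\varphi_{p(x[n+2])},\dots$ by inserting finitely many identity maps before each term. Its tail from $t$ is a schedule from an integer $n_t$, and $r_{n_{t+1}}=\psi_t\circ r_{n_t}$ on $\Omega_{n_t}$. A \emph{walk} is a sequence $(j_t)_{t\ge t_0}$ in $\N$ with $j_{t+1}\le\psi_t(j_t)$. A step is a \emph{descent} if this inequality is strict, and a \emph{unit descent} if $j_{t+1}=\psi_t(j_t)-1$.

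\begin{Lem}\label{walk}
Consider a schedule for $x$ from $n$, and let $v\in\Omega_n$. Some walk starting at $r_n(v)$ has infinitely many descents iff $x\in L^v$. In that case the walk can be chosen with only unit descents.
\end{Lem}

\begin{proof}
Put $v_t=r_{n_t}^{-1}(j_t)$. Walks correspond to the non-increasing sequences with $v_t\in\Omega_{n_t}$, and descents to strict decreases. This proves one direction.

Assume $x\in L^v$. The set $\Omega'=\{v'\mid x\in L^{v'}\}$ is upward closed for $<_x$ and has no least element. Start at $v$. At step $t$, move to the immediate predecessor of $v_t$ in $\Omega_{n_{t+1}}$ if it exists and belongs to $\Omega'$, and otherwise stay. This walk remains in $\Omega'$. It cannot stay forever at one element, because a smaller element of $\Omega'$ eventually appears in $\Omega_{n_{t+1}}$, and the predecessor is then in $\Omega'$.
\end{proof}

\subsection{Programs with faults}

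A \emph{program} is a finite directed graph with an initial vertex, whose edges carry instructions $\inc X$, $\dec X$, $\zero X$ or $\skp$. Here $X$ ranges over finitely many \emph{registers}, which hold natural numbers and are initially $0$. The instruction $\dec X$ is always allowed: if $X=0$ it leaves $X$ unchanged, and it is then called a \emph{fault}. An \emph{execution} is a path from the initial vertex in which $\zero X$ occurs only when $X=0$.

Our automata will read words over the set $\Ga$ of edges of a program. Let $\cO\subseteq\Ga^\om$ be the set of $\om$-words which are not executions.

\begin{Lem}\label{check}
The set $\cO$ is open and belongs to $\BCL{1}$.
\end{Lem}

\begin{proof}
Membership in $\cO$ is witnessed by a finite prefix. The words which are not paths from the initial vertex form a regular set. To detect a wrong test, the automaton guesses a register $X$ and a position. From there on it applies the instructions $\inc X$ and $\dec X$ to its counter. On a letter $\zero X$ it may decrement the counter and go to an accepting sink. The counter never exceeds $X$, so that the test was indeed wrong. Conversely, if the automaton starts at the last moment before a wrong test at which $X=0$, then its counter equals $X$ up to that test.
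\end{proof}

We write ``$\while{X}Q$'' for a vertex with two outgoing edges. The edge $\zero X$ leaves the loop. The edge $\dec X$ is followed by $Q$ and a return to the vertex. Thus \emph{the decrement is part of the loop}, and faults can make a loop longer but not shorter. For a list of registers $\cX=(X_1,\dots,X_r)$, the subprogram $\rep(\cX;Q)$ executes, for $i=1,\dots,r$ in turn,
\[
\while{X_i}\{\inc Y;\ Q\};\qquad \while{Y}\inc X_i .
\]
Here $Y$ is an auxiliary register, initially $0$, and $Q$ uses neither $Y$ nor $\cX$. A terminating execution leaves $Y=0$ and decreases no $X_i$. It increases $\sum X_i$ by exactly the number of faults made on $\cX$ and $Y$. The number $N$ of executions of $Q$ satisfies
\begin{equation}\label{rep}
\textstyle\sum X_i\ \text{(before)}\ \le\ N\ \le\ \sum X_i\ \text{(after)}.
\end{equation}

Code finite words bijectively by $\#\lambda=0$ and $\#(ua)=k\cdot\#u+a$. Counter machines compute all recursive functions \cite{Min67}. So there is a program $M$, with registers $I$, $P$ and some work registers, which in the absence of faults repeats the following forever:
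\begin{itemize}
\item leave the \emph{start vertex}, which is the initial vertex, by a $\skp$ edge, and empty all registers except $I$;
\item choose a letter $a\in\Si$ and replace $I$ by $kI+a$;
\item compute $p(u)$ in $P$, where $I=\#u$, preserving $I$;
\item go to the \emph{output vertex}, whose only outgoing edge is a $\skp$ back to the start vertex.
\end{itemize}
Without faults, the choice of $a$ is the only non-determinism. Note that $M$ behaves in this way whatever the registers contain at the start vertex.

We now slow $M$ down. The \emph{main registers} are those of $M$ and three new ones $R,Z,J$. Their sum is called the \emph{level}. Suppose given two subprograms $\Blk_0$ and $\Blk_1$, which may use auxiliary registers and have the following property.
\begin{enumerate}
\item[$(*)$] Start with all auxiliary registers at $0$. Then a terminating execution leaves them at $0$, decreases no main register, and raises the level iff it contains a fault. There is exactly one maximal execution without fault, and it terminates.
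\end{enumerate}
The \emph{coding program} keeps the current vertex $q$ of $M$ in its finite control and executes successive \emph{phases}, numbered $0,1,2,\dots$. A phase consists of three parts.
\begin{enumerate}
\item If $q$ is the output vertex, in which case we speak of an \emph{output phase}, execute
\[
\while{P}\{\inc R;\ \Blk_0;\ \dec Z;\ \inc J\};\quad \Blk_1;\quad \while{Z}\{\inc J;\ \Blk_1\}.
\]
Otherwise execute $\ \Blk_0;\ \while{Z}\{\inc J;\ \Blk_0\}$.
\item Execute $\while{J}\inc Z$.
\item Follow one edge of $M$ out of $q$. Then execute $\inc R$ twice if this edge was a decrement, not at all if it was an increment, and once otherwise. Finally execute $\inc Z$.
\end{enumerate}
Executions of $\Blk_0$ and $\Blk_1$ are called \emph{blocks}. We delimit phases and blocks by $\skp$ edges of their own, so that an automaton sees their boundaries and the type of each block. A complete phase is \emph{faulty} if it contains a fault, and \emph{exact} otherwise.

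\begin{Lem}\label{phase}
\begin{enumerate}
\item[(a)] Consider a complete phase beginning at level $s$. The levels at the beginnings and ends of its blocks form a non-decreasing sequence of integers $\ge s$. The next phase begins at a level exceeding all of them by at least $2$. This level is $s+2$ if the phase is exact, and at least $s+3$ otherwise.
\item[(b)] Suppose that phase $t$ is exact and begins at level $s$ with $Z=m$. Put $\psi_t=\varphi_p$ if it is an output phase beginning with $P=p$, and $\psi_t=\mathrm{id}$ otherwise. The phase ends with $Z=m+1$, and its blocks can be numbered $0,\dots,m$. Block $j$ is an execution of $\Blk_{\psi_t(j)-j}$ at level $s$ with $J=j$.
\item[(c)] The infinite executions without fault are the words $h(x)$, for $x\in\Si^\om$, where $h(x)$ is the unique one whose chosen letters spell $x$. The map $h$ is continuous and injective. In $h(x)$, phase $t$ begins at level $2t$ with $Z=t$, and $(\psi_t)_{t\ge0}$ is a schedule for $x$ from $0$.
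\end{enumerate}
\end{Lem}

\begin{proof}
Every phase begins with $J$ and the auxiliary registers at $0$. In parts 1 and 2, outside the blocks, every decrement is followed by one increment. Such a pair adds $1$ to the level if the decrement is a fault, and $0$ otherwise. Part 3 adds $3$ or $2$, according as it contains a fault or not. Together with $(*)$ this gives (a).

Item (b) is read off the program. Observe that $p\le m$ in an exact output phase, since otherwise $\dec Z$ would be a fault.

An exact phase acts on the registers of $M$ as one step of $M$, except that an output phase empties $P$, which $M$ would do next anyway. So the only choices in an execution without fault are the letters. A fault could only be forced by an output phase with $p>m$. This does not happen, since the $n$th output phase has a number $t\ge n>p(x[n])$. This gives (c).
\end{proof}

\subsection{The automaton}

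Let $\cX$ be the list of main registers, and let $\mathsf a,\mathsf b$ stand for $\skp$ edges bearing these marks. In this section $\Blk_\delta$, for $\delta\in\{0,1\}$, is
\[
\rep(J;\mathsf a);\quad \rep(\cX;\mathsf b);\quad \rep(\cX\setminus\{J\};\mathsf a);\quad \skp;\ \skp;\ \skp .
\]
Property $(*)$ holds by the properties of $\rep$.

The automaton $\cA_2$ has two blind counters $C_1,C_2$. It must select exactly one block in each phase, and it changes its counters only in that block. On $\mathsf a$ it moves one unit from $C_1$ to $C_2$, and on $\mathsf b$ it moves one unit from $C_2$ to $C_1$. It then chooses $\varepsilon\in\{0,1\}$ and uses the last three edges to add $\delta-\varepsilon$ to $C_1$ and $2-\delta+\varepsilon$ to $C_2$. It passes once through an accepting state if $\varepsilon=1$, and visits no accepting state otherwise.

\begin{Lem}\label{simtwo}
$L(\cA_2)\cup\cO=h(L)\cup\cO$.
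\end{Lem}

\begin{proof}
Consider a run on an execution. At the beginning of phase $t$ we have $C_1+C_2=2t$. If there are only finitely many complete phases, the run is not accepting. If a faulty phase precedes phase $t$, then every block of phase $t$ begins at a level greater than $2t$. By \eqref{rep} it contains more than $2t$ marks $\mathsf b$, with no $\mathsf a$ between them, so the run cannot get through it. Hence only executions of the form $h(x)$ can be accepted.

On $h(x)$, let $(C_1,C_2)=(j,s-j)$ at the beginning of phase $t$, where $s=2t$ and, by induction, $j\le t$. The marks of block $i$ form the word $\mathsf a^i\mathsf b^s\mathsf a^{s-i}$. Reading $\mathsf a^i$ requires $i\le j$. Reading $\mathsf b^s$ then requires $s\le s-j+i$. So the run must select block $j$. In that block the counters go through $(0,s)$ and $(s,0)$ and return to $(j,s-j)$, and the phase ends with $C_1=\psi_t(j)-\varepsilon$.

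Thus the runs correspond to the walks from $0=r_0(\infty_0)$ with only unit descents, and the accepting visits correspond to the descents. By Lemma \ref{walk}, $h(x)$ is accepted iff $x\in L^{\infty_0}=L$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{two}]
If $L\in\BC$, it is Wadge equivalent to a regular $\om$-language. Otherwise take $L'=h(L)\cup\cO$. This set is in $\BCL{2}$ by Lemmas \ref{check} and \ref{simtwo}, and $L'\equiv_W L$ by Lemma \ref{absorb}.
\end{proof}

The following consequence was known for four counters \cite{Fin17,FS21}.

\begin{Cor}
The inclusion and equivalence problems for real time $2$-blind-counter B\"uchi automata are $\Pi^1_2$-complete.
\end{Cor}

\begin{proof}
Both problems are in $\Pi^1_2$, since the languages are uniformly $\Si^1_1$. Universality is $\Pi^1_2$-complete for real time $1$-counter B\"uchi automata with zero-test \cite{Fin09}. From such an automaton, accepting $L$, we compute one for $h(L)\cup\cO$. Letting $\cA_2$ visit an accepting state for both values of $\varepsilon$, we also get one for $h(\Si^\om)\cup\cO$. The second language is included in the first iff they are equal, iff $L=\Si^\om$.
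\end{proof}

\section{A Wadge Degree Missed with One Blind Counter}

We now show that Theorem \ref{two} is optimal. Let $H_n\subseteq\{0,1\}^\om$, for $n\ge1$, be the standard uniformly arithmetical $\bP^0_n$-complete sets, and put
\[
H=\bigcup_{n\ge1}0^n1\cdot H_n .
\]
This is a $\Delta^1_1$ set of Borel rank $\om$.

\begin{The}\label{notone}
If $L\in\BCL{1}$ and $L\le_W H$, then $L$ has finite Borel rank. In particular no $\om$-language in $\BCL{1}$ is Wadge equivalent to $H$.
\end{The}

This follows from a finiteness property of residuals.

\begin{Pro}\label{finite}
Let $L\in\BCL{1}$. The residuals of $L$ which are Borel have only finitely many different ranks.
\end{Pro}

\begin{proof}
Let $L\subseteq\Ga^\om$ be accepted by an automaton with set of states $K$, and let $L(q,c)$ be the set of words accepted from the configuration $(q,c)$. Since the counter is blind, $L(q,c)$ increases with $c$. Put $V=(\{-1\}\cup\N)^K$, ordered componentwise. For $v\in V$ put
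\[
L_v=\bigcup_{q\,:\,v(q)\ge0}L(q,v(q)).
\]
This set increases with $v$. For $u\in\Ga^\star$, let $v_u(q)$ be the largest counter value with which $q$ can be reached by reading $u$, or $-1$ if $q$ cannot be reached. Then $u^{-1}L=L_{v_u}$.

For a non-null countable ordinal $\alpha$, put
\[
G_\alpha=\{(q,v)\in K\times V\mid L(q,0)\subseteq S\subseteq L_v\text{ for some }S\in\bS^0_\alpha\}.
\]
Each $G_\alpha$ is upward closed in $v$, and $G_\alpha$ increases with $\alpha$. By Dickson's Lemma there is no infinite strictly increasing sequence of such upward closed sets. So there are only finitely many different sets $G_\alpha$. We claim that
\begin{equation}\label{local}
u^{-1}L\in\bS^0_\alpha\iff (q,v_{uw})\in G_\alpha\text{ for all }w\in\Ga^\star\text{ and }q\in K\text{ with }v_{uw}(q)\ge0 .
\end{equation}

From left to right, take $S=(uw)^{-1}L$. For the converse, let $S_{w,q}$ witness that $(q,v_{uw})\in G_\alpha$. It suffices to show that $u^{-1}L$ is the countable union of the sets $w\cdot S_{w,q}$. Each of them is contained in $u^{-1}L$, because $S_{w,q}\subseteq(uw)^{-1}L$. Now consider an accepting run on a word $uz$. Among the moments at which $u$ has been entirely read, choose one at which the counter is least. Let $uw$ be the prefix read at that moment, $q$ the state, and $z=wz'$. Subtracting this least value from the rest of the run shows that $z'\in L(q,0)\subseteq S_{w,q}$. This proves \eqref{local}.

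By \eqref{local}, the set of residuals which belong to $\bS^0_\alpha$ depends only on $G_\alpha$. So the least $\alpha$ with $u^{-1}L\in\bS^0_\alpha$ takes finitely many values as $u$ varies. This ordinal is the rank of $u^{-1}L$ or its successor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notone}]
Let $f$ be a continuous reduction of $L\subseteq\Ga^\om$ to $H$. Let $U$ be the set of words $u$ such that $f(u\Ga^\om)\subseteq0^n1\cdot\{0,1\}^\om$ for some $n\ge1$. By continuity, $L=\bigcup_{u\in U}u\cdot(u^{-1}L)$. For $u\in U$, the residual $u^{-1}L$ reduces to some $H_n$ and so has finite rank. By Proposition \ref{finite}, all these residuals lie in one class $\bS^0_N$ with $N$ finite. Hence $L\in\bS^0_N$.
\end{proof}

\begin{Rem}
Allowing $\lambda$-transitions does not help. One defines $v_u(q)$ as a supremum, possibly equal to $\om$, and $L_v$ as the union of the sets $L(q,c)$ with $c\in\N$ and $c\le v(q)$. The same proof then applies.
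\end{Rem}

\section{Borel Ranks with One Blind Counter}\label{secone}

The obstruction of the previous section does not affect the Borel hierarchy.

\begin{The}\label{one}
From an effective analytic set $L$ one can construct $L'\in\BCL{1}$ such that $L\le_W L'$ and:
\begin{enumerate}
\item for every countable $\alpha\ge3$, $L'\in\bS^0_\alpha$ iff $L\in\bS^0_\alpha$;
\item for every countable $\alpha\ge4$, $L'\in\bP^0_\alpha$ iff $L\in\bP^0_\alpha$;
\item $L'$ is $\bS^1_1$-complete iff $L$ is.
\end{enumerate}
\end{The}

We use the coding program of Section \ref{sectwo} with new blocks. Some executions with faults will now be accepted. An execution with finitely many faults will simply code another word of $\Si^\om$. On those with infinitely many faults, acceptance will be decided by countably many deterministic strategies.

\subsection{The blocks}

For a register $X$ and an integer $b\ge2$, using an auxiliary register $V$, put
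\begin{align*}
\Mul_b(X)&:\quad \while{X}\{\inc V\ (b\text{ times})\};\quad \while{V}\inc X,\\
\Div_b(X)&:\quad \while{X}\{\dec X\ (b-1\text{ times});\ \inc V\};\quad \while{V}\inc X.
\end{align*}
A terminating execution replaces the value $n$ of $X$ by a value at least $bn$, respectively at least $n/b$. Equality holds iff there is no fault.

Let $U,W$ be further auxiliary registers, and let $\cX$ still be the list of main registers. For $d\in\{0,2\}$, $\delta\in\{0,1\}$ and a sequence $\mu$ of $\skp$ edges, $\Show(d,\delta,\mu)$ is the following subprogram.
\begin{enumerate}
\item $\inc U$ ($2^d$ times); \ $\rep(\cX;\Mul_2(U))$;
\item $\inc W$ ($9^\delta$ times); \ $\rep(U,J;\Mul_9(W))$;
\item $\rep(W;\mu)$;
\item $\rep(U,J;\Div_9(W))$; \ $\dec W$ ($9^\delta$ times); \ $\zero W$;
\item $\rep(\cX;\Div_2(U))$; \ $\dec U$ ($2^d$ times); \ $\zero U$.
\end{enumerate}

\begin{Lem}\label{show}
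This subprogram has property $(*)$. If an execution takes the level from $s$ to $s'$ and $J$ from $j$ to $j'$, then the number $N$ of executions of $\mu$ satisfies
\[
9^{2^{s+d}+j+\delta}\le N\le 9^{2^{s'+d}+j'+\delta}.
\]
\end{Lem}

\begin{proof}
The main registers are used only by $\rep$, so they do not decrease. The zero-tests leave the auxiliary registers at $0$. Without faults the subprogram is deterministic, all its divisions are exact, and it terminates with the main registers unchanged.

In an arbitrary terminating execution, let $u,u'$ be the values of $U$ after line 1 and before line 5. Let $w,w'$ be the values of $W$ before and after line 3. By \eqref{rep}, line 1 performs at least $s$ multiplications, so $u\ge2^{s+d}$. Line 5 performs at most $s'$ divisions, after which $U\le2^d$ because of the zero-test. So $u'\le2^{s'+d}$. Arguing in the same way for lines 2 and 4, and applying \eqref{rep} to line 3, we get
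\[
9^{2^{s+d}+j+\delta}\le9^{u+j+\delta}\le w\le N\le w'\le9^{u'+j'+\delta}\le9^{2^{s'+d}+j'+\delta}.
\]

Suppose $s'=s$. Then no main register has changed, so $j'=j$ and all these inequalities are equalities. In particular $u=u'$ and $w=w'$. Hence no $\rep$ has made a fault on its own registers. A fault in a multiplication, in a division, or in the final decrements of lines 4 and 5 would make one of the inequalities strict. So there is no fault.
\end{proof}

Let $\mu^-$ consist of three marked $\skp$ edges, and $\mu^+$ of two. From now on
\[
\Blk_\delta:\quad \Show(0,0,\mu^-);\ \Show(2,\delta,\mu^+).
\]
It has property $(*)$, so Lemma \ref{phase} applies. The \emph{cost} $e$ of a block is its number of occurrences of $\mu^-$, and its \emph{gain} $g$ is its number of occurrences of $\mu^+$. If phase $t$ is exact and begins at level $s$, then its block $j$ has
\begin{equation}\label{exact}
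e=9^{2^s+j},\qquad g=9^{2^{s+2}+\psi_t(j)}.
\end{equation}

Put $\theta(s)=9^{2^s+s}$. Then $\theta(s)\le9^{2^{s+1}}$ and $9\theta(s)\le\theta(s+1)$. Consider an arbitrary block, going from level $s^-$ to level $s^+$, and let $s^0$ be the level between its two halves. Since $J$ never exceeds the level, Lemma \ref{show} gives $9^{2^{s^-}}\le e\le\theta(s^0)$ and $\theta(s^0+1)\le g\le\theta(s^++2)/9$. Consequently
\begin{equation}\label{bounds}
e\ge\theta(s^--1)\ \text{ if }s^-\ge1,\qquad 9\max\bigl(e,\theta(s^-)\bigr)\le g\le\theta(s^++2)/9 .
\end{equation}

\subsection{The automaton}

The automaton $\cA_1$ has one blind counter. It first waits with its counter at $0$. At some block of its choice it \emph{enters}, by adding the gain of this block to the counter. In every later phase it must select exactly one block, and make there one of two moves:
\begin{itemize}
\item the \emph{plain move}: subtract $e$, then add $g$;
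\item the \emph{bold move}: subtract $3e$, then add $2g$, then pass once through an accepting state.
\end{itemize}
The counter is not changed elsewhere, and there are no other accepting visits. The lengths of $\mu^-$ and $\mu^+$ allow these moves to be made in real time. By \eqref{bounds}, the bold move, when it is possible, leaves a larger counter than the plain move on the same block. We say that a run \emph{uses} the block at which it enters and the blocks it selects. All runs considered below are runs on executions.

\begin{Lem}\label{runs}
Let $c$ be the counter of a run at the beginning of a complete phase of level $s$.
\begin{enumerate}
\item[(a)] We have $c<\theta(s)$. If the run uses a block of gain $g$ in this phase, its new counter $c'$ satisfies $g\le c'<3g$.
\item[(b)] Suppose that the phase is faulty, and that the run makes a move in it and another one in the next phase. Then no run can make a move on a block of the faulty phase which comes after the one selected by this run.
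\item[(c)] Suppose that phases $t$ and $t+1$ are exact, and that the run uses block $j$ in phase $t$. In phase $t+1$ it can make the plain move on block $i$ iff $i\le\psi_t(j)$, and the bold move iff $i<\psi_t(j)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) We argue by induction on the phase; a waiting run has $c=0$. If the run uses a block, then $g\le c'\le c+2g$, and $c<\theta(s)\le\theta(s^-)<g$ by \eqref{bounds}. Hence $c'<3g<\theta(s^++2)$. By Lemma \ref{phase}(a), the next phase begins at level at least $s^++2$.

(b) If the selected block had $s^+=s$, we would have $c'<\theta(s+2)$. But the next phase begins at level at least $s+3$, so all its blocks cost at least $\theta(s+2)$, and no further move would be possible. Thus $s^+>s$. The later blocks of the faulty phase therefore begin at level at least $s+1$ and cost at least $\theta(s)$. By (a), no run can pay this cost.

(c) By \eqref{exact} and Lemma \ref{phase}, the gain $g$ of block $j$ is the cost of block $\psi_t(j)$ in phase $t+1$. Consecutive costs in that phase have ratio $9$, and $g\le c'<3g$.
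\end{proof}

Let $\cF$ be the set of executions with infinitely many faulty phases. It is a $\bP^0_2$-set. A run is \emph{greedy} if, in each phase after entering, it selects the last block whose cost is at most its counter, and makes the bold move whenever this is possible on that block. A greedy run is determined by the block at which it enters.

\begin{Lem}\label{greedy}
Let $w\in\cF$. If some accepting run $\rho$ on $w$ enters at a given block, then the greedy run $\gamma$ entering at that block is accepting.
\end{Lem}

\begin{proof}
We first show by induction that $\gamma$ never stops, and that its counter is at least that of $\rho$ at the beginning of each phase. This holds just after entering. Suppose it holds at the beginning of a phase in which $\rho$ selects a block $\beta$ of gain $g$. Then $\gamma$ can pay for $\beta$, and there are two cases.

\emph{First case: $\gamma$ selects $\beta$.} If $\rho$ makes the bold move then so does $\gamma$. So the inequality is preserved.

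\emph{Second case: $\gamma$ selects a later block.} By Lemma \ref{runs}(b) applied to $\rho$, the phase is exact. By \eqref{exact}, the block selected by $\gamma$ has gain at least $9g$. By Lemma \ref{runs}(a), the new counter of $\gamma$ is at least $9g$ and that of $\rho$ is less than $3g$. So the counter of $\gamma$ is now more than three times that of $\rho$.

This completes the induction. Assume now that $\gamma$ makes no bold move from some phase on, and consider only these phases. Call such a phase \emph{tempting} if $\gamma$ could make the bold move on the block selected by $\rho$. A phase in which $\rho$ makes a bold move is tempting, so there is a tempting phase. In a tempting phase the first case is impossible, since $\gamma$ would make the bold move. So the phase is exact, and afterwards the counter of $\gamma$ is more than three times that of $\rho$. Since $\rho$ pays for its next block, the next phase is tempting too. Hence all phases from some point on are exact, which contradicts $w\in\cF$.
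\end{proof}

Let $\cE$ be the set of executions with finitely many faults and infinitely many output phases. It is the intersection of a $\bS^0_2$-set and a $\bP^0_2$-set. For $w\in\cE$, let $t_0$ be the first phase which begins at the start vertex of $M$ and from which all phases are exact. Let $u$ be the word coded by $I$ at the beginning of this phase. Define $\pi(w)\in\Si^\om$ as $u$ followed by the letters chosen from then on. By the definition of $M$, the sequence $(\psi_t)_{t\ge t_0}$ is a schedule for $\pi(w)$ from $|u|$. Clearly $\pi(h(x))=x$.

For a finite word $y$, let $\cE_y$ be the set of those $w\in\cE$ whose prefix ending with phase $t_0$ is $y$. If $\cE_y$ is non-empty, it consists of the executions extending $y$ which have no further fault and infinitely many output phases. So the sets $\cE_y$ form a countable partition of $\cE$ into $\bP^0_2$-sets, and $\pi$ is continuous on each of them.

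\begin{Lem}\label{tail}
A word $w\in\cE$ is accepted by $\cA_1$ iff $\pi(w)\in L$. No execution outside $\cE\cup\cF$ is accepted.
\end{Lem}

\begin{proof}
Consider an execution whose phases are eventually all exact. By Lemma \ref{runs}(c), the numbers of the blocks used by a run eventually form a walk, and its bold moves occur only at descents. Conversely, a run which uses block $j$ in one of these final exact phases can go on along any walk starting at $j$, making a bold move at each descent. The required blocks exist because $\psi_t(i)\le i+1$ and each phase has one more block than the previous one.

Let $w\in\cE$ and $x=\pi(w)$. If $w$ is accepted, then $x\in L$ by Lemma \ref{walk}. Suppose conversely that $x\in L$. From phase $t_0$ on, the register $Z$ grows by $1$ in each phase. The integer $n_t$ attached to the schedule grows only in output phases, and no two of these are consecutive. So some phase $t\ge t_0$ has a block numbered $n_t=r_{n_t}(\infty_0)$. The automaton enters there and follows a walk given by Lemma \ref{walk}.

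An execution outside $\cE\cup\cF$ either has finitely many complete phases, or is eventually exact with $\psi_t=\mathrm{id}$. In both cases a run makes only finitely many bold moves.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{one}]
Put $L'=L(\cA_1)\cup\cO$. This set is in $\BCL{1}$ by Lemma \ref{check}. By Lemma \ref{tail}, $h$ reduces $L$ to $L'$, and
\[
L'=D\cup\pi^{-1}(L),\qquad\text{where } D=\cO\cup\bigl(L(\cA_1)\cap\cF\bigr)\text{ is disjoint from }\cE .
\]
Fix $t$ and $i$, and consider the greedy run entering at the $i$th block of phase $t$. Its moves up to any given phase are determined by a finite prefix of the input. So the words of $\cF$ on which it is accepting form a $\bP^0_2$-set. By Lemma \ref{greedy}, $D\in\bS^0_3$.

If $L\in\bS^0_\alpha$ with $\alpha\ge3$, then $\pi^{-1}(L)=\bigcup_y(\cE_y\cap\pi^{-1}(L))$ is in $\bS^0_\alpha$, and so is $L'$. If $L\in\bP^0_\alpha$ with $\alpha\ge4$, then $\pi^{-1}(L)=\cE\setminus\pi^{-1}(L^-)$ is in $\bP^0_\alpha$, and so is $L'$. The converse implications follow from $L\le_W L'$, as does one half of item 3.

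Suppose finally that $L'$ is $\bS^1_1$-complete. By item 1, $L$ is not Borel, so we can choose $x_1\in L$ and $x_0\notin L$. Extend $\pi$ by the value $x_1$ on $D$, and by $x_0$ outside $\cE\cup D$. This is a Borel reduction of $L'$ to $L$. By (F2), $L$ is $\bS^1_1$-complete.
\end{proof}

The class $\bP^0_3$ is not covered by Theorem \ref{one}. A variant of the automaton takes care of it.

\begin{Pro}\label{pithree}
The class $\BCL{1}$ contains a $\bP^0_3$-complete set.
\end{Pro}

\begin{proof}
Take $\Si=\{1,2\}$ and a recursive bijection $\langle\cdot,\cdot\rangle:\N^2\to\{1,2,\dots\}$. Let $L$ be the set of those $x$ such that, for each $i$, we have $x(\langle i,l\rangle)=1$ for all but finitely many $l$. This set is $\bP^0_3$-complete \cite[23.A]{Kec95}. Index sequences in $\N^\star$ from $0$, and put $\sigma$ in $T_x$ iff $x(\langle i,l\rangle)=1$ whenever $i<|\sigma|$, $l\ge\sigma(i)$ and $\langle i,l\rangle\le|\sigma|$. These trees define $L$. Moreover $T_x$ has a branch through $\tau$ iff $x\in L$ and $x(\langle i,l\rangle)=1$ for all $i<|\tau|$ and $l\ge\tau(i)$. This is a $\bP^0_3$ condition on $x$.

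It follows that every $L^v$ is in $\bP^0_3$. Indeed $L^{\infty_i}=L$, and $L^n$ coincides with $L$ on the clopen set where $\sigma_n\notin T_x$. If $\sigma_n\in T_x$, then $x\in L^n$ iff $T_x$ has a branch through $\sigma_n$ or through one of the finitely many sequences $\sigma_n(0)\cdots\sigma_n(i-1)\,l$ with $i<|\sigma_n|$ and $l<\sigma_n(i)$.

Let $\cA_1'$ be $\cA_1$ forced to enter at the first block of phase $0$, and put $L''=L(\cA_1')\cup\cO$. On $h(x)$ this block has number $0=r_0(\infty_0)$, so $h$ reduces $L$ to $L''$. There is now only one greedy run, so $L''\setminus\cE$ is in $\bP^0_2$ by Lemmas \ref{greedy} and \ref{tail}.

On $\cE_y$, the word $y$ determines $u$ and the finite set of blocks of phase $t_0$ which some run can use. Through $r_{|u|}^{-1}$ these blocks give a finite set $\Omega_y'\subseteq\Omega$. By Lemma \ref{walk} and the first paragraph of the proof of Lemma \ref{tail}, a word $w\in\cE_y$ is accepted iff $\pi(w)\in\bigcup_{v\in\Omega_y'}L^v$. Thus each $\cE_y\setminus L''$ is in $\bS^0_3$, and so is their union $\cE\setminus L''$. Since $\cE\in\bP^0_3$, we get $L''\in\bP^0_3$.
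\end{proof}

There are regular $\om$-languages complete for each of $\bS^0_1$, $\bP^0_1$, $\bS^0_2$ and $\bP^0_2$. So Theorem \ref{one} and Proposition \ref{pithree}, together with (F3) and (F4), give the following results.

\begin{Cor}
The Borel sets in $\BCL{1}$ and those in $\Si^1_1$ have the same ranks, and the supremum of these ranks is $\gamma^1_2$. For every non-null recursive ordinal $\alpha$, the class $\BCL{1}$ contains a $\bS^0_\alpha$-complete set and a $\bP^0_\alpha$-complete set.
\end{Cor}

\begin{Cor}
It is consistent with ZFC that some $\om$-language in $\BCL{1}$ is neither Borel nor $\bS^1_1$-complete.
\end{Cor}

Finally, we strengthen the undecidability result of \cite{FS21} for one blind counter.

\begin{Cor}
Let $\alpha\ge4$ be a countable ordinal. For real time $1$-blind-counter B\"uchi automata $\cA$, each of the properties ``$L(\cA)\in\bS^0_\alpha$'', ``$L(\cA)\in\bP^0_\alpha$'' and ``$L(\cA)$ is Borel'' is $\Pi^1_2$-hard.
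\end{Cor}

\begin{proof}
The same three properties are $\Pi^1_2$-hard for real time $1$-counter B\"uchi automata with zero-test \cite{Fin09}. The construction of Theorem \ref{one} is effective, and $L'$ has each of these properties iff $L$ has it.
\end{proof}

\section{Concluding remarks}

For the Wadge degrees of non-deterministic blind counter automata, the number of counters matters up to two and no further. For Borel ranks, one counter is already as strong as a Turing machine. The gap between one and two counters comes from Proposition \ref{finite}: one counter can produce any Borel rank of an effective analytic set, but a given automaton has only finitely many ranks among its residuals.

We have not determined exactly which Wadge degrees occur in $\BCL{1}$. In particular, the degree missed in Theorem \ref{notone} has rank $\om$, and we do not know whether every arithmetical set is Wadge equivalent to an $\om$-language accepted with one blind counter.

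\end{document}
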